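\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\thalf}{\tfrac12}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Analytic ranks over cyclotomic fields]{A short proof of a power-saving bound for analytic ranks of elliptic curves over cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that, for prime $q$, a fixed elliptic curve over $\Q$ has analytic rank $O(q^{\frac56+\eps})$ over $\Q(e^{2\pi i/q})$. This contains the bound $q^{\frac{45}{52}+\eps}$ of Dasgupta and Khan. The only exponential sum estimate we need is Weil's bound for a single Kloosterman sum.
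\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

Fix an elliptic curve $E/\Q$ of conductor $N$, and for a prime $q$ put $K_q=\Q(e^{2\pi i/q})$. By modularity \cite{Wiles,TW,BCDT}, the $L$-function of $E$ is that of a newform $f$ of weight $2$ and level $N$, with trivial nebentypus and rational coefficients. We center all $L$-functions at $s=\frac12$.

The \emph{analytic rank} of $E(K_q)$ is the order of $L(E/K_q,s)$ at this point. For $q\nmid N$, the factorization of $L(E/K_q,s)$ into twists gives
\begin{equation}\label{rank}
\text{analytic rank of }E(K_q)=\sum_{\chi \bmod q}\ \operatorname*{ord}_{s=\frac12}L(f\otimes\chi,s),
\end{equation}
where the principal character stands for $L(f,s)$. Each summand is $O(\log q)$ by the usual local count of zeros \cite[Proposition 5.7]{IK}, so the total is $O(q\log q)$.

The first power saving is due to Chinta \cite{Chinta}, whose exponent is $\frac78$. Dasgupta and Khan \cite{DK} lowered it to $\frac{45}{52}$, and Shekhar, Singh and Singh \cite{SSS} have recently reached $\frac7{10}$. Pa\c{s}ol and \c{T}urca\c{s} \cite{PT} obtain related results for general conductors and newforms of any even weight. Our aim is a much shorter proof of the theorems of \cite{DK}. It gives the exponent $\frac56$, which is better than $\frac{45}{52}$, though not as good as $\frac7{10}$.

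\begin{theorem}\label{thm:rank}
For every elliptic curve $E/\Q$, every $\eps>0$ and every prime $q$,
\[
\text{analytic rank of }E(K_q)\ll_{E,\eps} q^{\frac56+\eps}.
\]
\end{theorem}

As in the earlier work, this comes from a non-vanishing theorem, valid in every weight.

\begin{theorem}\label{thm:nonvanishing}
Fix $\eps>0$ and a holomorphic Hecke newform $f$ of level $N$ whose nebentypus is trivial and whose Fourier coefficients are rational. If the prime $q$ is large enough in terms of $f$ and $\eps$, then $L(f\otimes\chi,\thalf)\neq0$ for every Dirichlet character $\chi$ modulo $q$ of order exceeding $q^{\frac56+\eps}$.
\end{theorem}

The number of characters modulo $q$ of order at most $H$ is $\sum_{h\mid q-1,\,h\le H}\phi(h)\ll Hq^\eps$. Hence Theorem \ref{thm:nonvanishing} leaves only $O(q^{\frac56+2\eps})$ non-zero summands in \eqref{rank}, and Theorem \ref{thm:rank} follows.

From now on $f$ is as in Theorem \ref{thm:nonvanishing} and $q$ is a prime not dividing $N$. The small positive number $\eps$ may change from line to line, and implied constants depend only on $f$ and $\eps$. We write $e(x)=e^{2\pi ix}$, and $\ov m$ for the inverse of an integer $m$ modulo $q$.

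\subsection{Galois orbits and linear relations}

The Galois conjugates of a character $\chi$ of order $h$ are the powers $\chi^j$ with $(j,h)=1$. Shimura's algebraicity theorem \cite[Theorem 1]{Shimura} shows that their central values vanish together.

\begin{proposition}[Shimura]\label{prop:shimura}
Let $\chi$ be a character modulo $q$ of order $h>1$. If $L(f\otimes\chi,\thalf)=0$, then $L(f\otimes\chi^j,\thalf)=0$ for all $j$ coprime to $h$.
\end{proposition}

Rohrlich \cite{Rohrlich} had the idea of exploiting this by averaging over the orbit. For prime modulus, Chinta \cite{Chinta} made the average tractable by inserting a mollifier, namely the Dirichlet series of $1/L(f\otimes\chi,s)$ truncated to an interval $m\le X$.

The later improvements keep this mollified average and estimate its error terms more finely. In \cite{DK} the new input is cancellation in sums of products of eight Kloosterman sums, which rests on \cite{FGKM}. In \cite{SSS} and \cite{PT}, a fourth moment of sums of Kloosterman sums is combined with counts of small integers and fractions in subgroups of $(\mathbb Z/q\mathbb Z)^*$.

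We change the average and the mollifier instead. Let $\psi_0$ be the principal character modulo $q$, and for $q\nmid b$ consider the first moment over the \emph{whole} family,
\begin{equation}\label{Fdef}
F(b)=\frac1{q-1}\sum_{\substack{\psi\bmod q\\ \psi\ne\psi_0}}\ov\psi(b)\,L(f\otimes\psi,\thalf).
\end{equation}
The argument has two steps.
\begin{enumerate}
\item Vanishing on an orbit of characters of order $h$ forces a linear relation among the values of $F$, with coefficients $\pm1$ and at most about $q/h$ terms. The relation persists under multiplicative translation.
\item No such relation can have much fewer than $q^{\frac16}$ terms. To see this, we use a mollifier supported only on the divisors of the integers that occur in the relation.
\end{enumerate}
These two steps are our contribution. They need no moments of Kloosterman sums, no counting of small elements in subgroups and no dyadic decompositions. There is also no mollifier length to optimize.

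\section{The first moment}

This section contains only standard material. The unbalanced approximate functional equation and Weil's bound are used as in \cite{Chinta}; see also \cite{BFKMMS} for first moments in this family.

Let $k\ge2$ be the weight of $f$, which is even. Write $L(f,s)=\sum_n\lambda_f(n)n^{-s}$, and define $\mu_f$ by
\[
\frac1{L(f,s)}=\prod_p\Big(1-\frac{\lambda_f(p)}{p^{s}}+\frac{\mathbf 1_{p\nmid N}}{p^{2s}}\Big)=\sum_{m\ge1}\frac{\mu_f(m)}{m^s}.
\]
Thus
\begin{equation}\label{inversion}
\sum_{m\mid r}\mu_f(m)\lambda_f(r/m)=\mathbf 1_{r=1}.
\end{equation}
Deligne's bound $|\lambda_f(p)|\le2$ \cite{Deligne} gives $\lambda_f(n),\mu_f(n)\ll n^\eps$. Weil's bound \cite{Weil} states that for $q\nmid c$,
\begin{equation}\label{weil}
S(1,c,q):=\sum_{\substack{x,y\bmod q\\ xy\equiv c}}e\Big(\frac{x+y}q\Big)\quad\text{satisfies}\quad |S(1,c,q)|\le2\sqrt q.
\end{equation}

For $\psi\neq\psi_0$, the function $L(f\otimes\psi,s)$ has conductor $Nq^2$ and root number $\eta\,\psi(N)\tau(\psi)^2/q$ \cite[Proposition 14.20]{IK}. Here $\eta=\pm1$ depends only on $f$, and $\tau(\psi)=\sum_{x\bmod q}\psi(x)e(x/q)$. The approximate functional equation \cite[Theorem 5.3]{IK}, with $G=1$ and $X=\sqrt q$, therefore reads
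\begin{multline}\label{afe}
L(f\otimes\psi,\thalf)=\sum_{n\ge1}\frac{\lambda_f(n)\psi(n)}{\sqrt n}V\Big(\frac n{q^{3/2}}\Big)\\
+\eta\,\psi(N)\frac{\tau(\psi)^2}q\sum_{n\ge1}\frac{\lambda_f(n)\ov\psi(n)}{\sqrt n}V\Big(\frac n{q^{1/2}}\Big),
\end{multline}
where
\[
V(x)=\frac1{\Gamma(k/2)}\int_{2\pi x/\sqrt N}^\infty t^{\frac k2-1}e^{-t}\,dt .
\]
The function $V$ is positive and decreasing, with $V(x)=1+O(x)$ and $V(x)\ll\min(1,x^{-1})$. In particular,
\begin{equation}\label{Vsum}
\sum_{j\ge1}j^{-\frac12+\eps}\,V(j/T)\ll T^{\frac12+\eps}\qquad(T\ge1).
\end{equation}

\begin{lemma}\label{lem:moment}
Uniformly for $1\le b<q$,
\[
F(b)=\frac{\lambda_f(b)}{\sqrt b}+O(q^{-\frac14+\eps}).
\]
\end{lemma}

\begin{proof}
Insert \eqref{afe} into \eqref{Fdef}. At $\psi=\psi_0$ the right side of \eqref{afe} is $O(q^{\frac34+\eps})$ by \eqref{Vsum}, so we may add that term at a cost of $O(q^{-\frac14+\eps})$. Opening the Gauss sums and using orthogonality of characters, we get
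\begin{multline*}
F(b)=\sum_{n\equiv b\bmod q}\frac{\lambda_f(n)}{\sqrt n}V\Big(\frac n{q^{3/2}}\Big)\\
+\frac\eta q\sum_{q\nmid n}\frac{\lambda_f(n)}{\sqrt n}V\Big(\frac n{q^{1/2}}\Big)S(1,bn\ov N,q)+O(q^{-\frac14+\eps}).
\end{multline*}
The second line is $O(q^{-\frac14+\eps})$ by \eqref{weil} and \eqref{Vsum}. In the first sum, $n=b$ contributes $\lambda_f(b)/\sqrt b+O(q^{-\frac12+\eps})$. The terms $n=b+jq$ with $j\ge1$ contribute
\[
\ll\sum_{j\ge1}(jq)^{-\frac12+\eps}\,V(j/q^{1/2})\ll q^{-\frac14+\eps}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:nonvanishing}}

The following proposition, proved in the next section, says that $F$ satisfies no short translation-invariant relation.

\begin{proposition}\label{prop:main}
Let $R\subseteq\{1,\dots,q-1\}$ contain $1$, and let $w\colon R\to\mathbb C$ satisfy $w(1)=1$ and $|w(r)|\le1$ for all $r\in R$. If
\begin{equation}\label{relation}
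\sum_{r\in R}w(r)F(r\ov m)=0\qquad\text{for all }1\le m<q,
\end{equation}
then $|R|\gg q^{\frac16-\eps}$.
\end{proposition}

Suppose that $\chi$ has order $h>1$ and that $L(f\otimes\chi,\thalf)=0$. Put $d=(q-1)/h$. We construct a relation \eqref{relation} with $O(dq^\eps)$ terms. The construction uses the polynomial $\prod_{p\mid h}(1-z^{h/p})$, which vanishes at every non-primitive $h$th root of unity. This is a classical device in the study of vanishing sums of roots of unity, a subject surveyed in \cite{Lenstra}.

For each squarefree $t\mid h$, let $\zeta_t=\prod_{p\mid t}e(1/p)$. Since $\zeta_t$ has order $t$, these are distinct $h$th roots of unity, and $\chi$ takes each of them exactly $d$ times on $\{1,\dots,q-1\}$. Let $R$ be the set of $1\le r<q$ for which $\chi(r)$ is one of the $\zeta_t$, and put
\[
w(r)=\mu(t)\quad\text{when }\chi(r)=\zeta_t .
\]
Then $1\in R$ and $w(1)=1$. The divisor bound gives $|R|\ll dq^\eps$.

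We claim that
\[
\widehat w(\psi):=\sum_{r\in R}w(r)\ov\psi(r)
\]
vanishes unless $\psi$ is a Galois conjugate of $\chi$. Both $R$ and $w$ are invariant under multiplication by $\ker\chi$ modulo $q$. Hence $\widehat w(\psi)=0$ unless $\psi$ is trivial on $\ker\chi$, that is, unless $\psi=\chi^j$ for some $j$. In that case
\[
\widehat w(\chi^j)=d\sum_{\substack{t\mid h\\ t\text{ squarefree}}}\mu(t)\zeta_t^{-j}=d\prod_{p\mid h}\big(1-e(-j/p)\big),
\]
which is zero if $(j,h)>1$. This proves the claim.

By the claim and Proposition \ref{prop:shimura}, we have $\widehat w(\psi)L(f\otimes\psi,\thalf)=0$ for every $\psi\ne\psi_0$. So for all $1\le m<q$,
\[
\sum_{r\in R}w(r)F(r\ov m)=\frac1{q-1}\sum_{\psi\ne\psi_0}\psi(m)\,\widehat w(\psi)L(f\otimes\psi,\thalf)=0 .
\]
Proposition \ref{prop:main} now gives $d\gg q^{\frac16-\eps}$, or equivalently $h\ll q^{\frac56+\eps}$. Since $\eps$ is arbitrary, Theorem \ref{thm:nonvanishing} follows. \qed

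\section{Proof of Proposition \ref{prop:main}}

Let $1\le r,m<q$, and let $1\le b<q$ represent $r\ov m$ modulo $q$. If $m\mid r$, then $b=r/m$. Otherwise $bm$ is a positive integer congruent to $r$ and different from $r$, so $bm>q$. Lemma \ref{lem:moment} therefore gives
\begin{equation}\label{pointwise}
\frac{F(r\ov m)}{\sqrt m}=\mathbf 1_{m\mid r}\,\frac{\lambda_f(r/m)}{\sqrt r}+O\Big(q^{-\frac12+\eps}+\frac{q^{-\frac14+\eps}}{\sqrt m}\Big).
\end{equation}

Let $\mathcal M$ be the set of positive integers that divide at least one element of $R$. By the divisor bound,
\begin{equation}\label{mass}
|\mathcal M|\ll|R|q^\eps,\qquad\text{and so}\qquad\sum_{m\in\mathcal M}\frac1{\sqrt m}\le\sum_{m=1}^{|\mathcal M|}\frac1{\sqrt m}\ll|R|^{\frac12}q^\eps .
\end{equation}
Multiply \eqref{relation} by $\mu_f(m)/\sqrt m$ and sum over $m\in\mathcal M$. Since $\mathcal M$ contains every divisor of every $r\in R$, it follows from \eqref{pointwise} and \eqref{mass} that
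\[
0=\sum_{r\in R}\frac{w(r)}{\sqrt r}\sum_{m\mid r}\mu_f(m)\lambda_f(r/m)+O\big(|R|^2q^{-\frac12+\eps}+|R|^{\frac32}q^{-\frac14+\eps}\big).
\]
By \eqref{inversion}, the double sum is exactly $w(1)=1$. One of the two error terms must therefore be $\gg1$, and in either case $|R|\gg q^{\frac16-\eps}$. \qed

\begin{remark}
The gain over \cite{Chinta} is visible in \eqref{mass}. Chinta's mollifier runs over all $m$ up to about $d^2$, so that $\sum m^{-1/2}$ has size $d$. The resulting error $d^2q^{-1/4}$ leads to the exponent $\frac78$. Our mollifier has only about $d$ terms, so this sum is at most about $d^{1/2}$ and the error drops to $d^{3/2}q^{-1/4}$.

This depends on $w$ having small support. The uniform average over the orbit would not serve: it produces the weight $\mu(t)/\phi(t)$, with $t$ the order of $\chi(r)$, and this weight never vanishes when $h$ is squarefree.
\end{remark}

\begin{thebibliography}{99}

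\bibitem{BFKMMS}
V. Blomer, \'E. Fouvry, E. Kowalski, Ph. Michel, D. Mili\'cevi\'c, and W. Sawin, \emph{The second moment theory of families of $L$-functions: the case of twisted Hecke $L$-functions}, Mem. Amer. Math. Soc. \textbf{282} (2023), no. 1394.

\bibitem{BCDT}
C. Breuil, B. Conrad, F. Diamond, and R. Taylor, \emph{On the modularity of elliptic curves over $\mathbf Q$: wild $3$-adic exercises}, J. Amer. Math. Soc. \textbf{14} (2001), 843--939.

\bibitem{Chinta}
G. Chinta, \emph{Analytic ranks of elliptic curves over cyclotomic fields}, J. Reine Angew. Math. \textbf{544} (2002), 13--24.

\bibitem{DK}
A. Dasgupta and R. Khan, \emph{Upper bounds for analytic ranks of elliptic curves over cyclotomic fields}, Int. Math. Res. Not. IMRN (2025), no. 11, Paper No. rnaf137.

\bibitem{Deligne}
P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{43} (1974), 273--307.

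\bibitem{FGKM}
\'E. Fouvry, S. Ganguly, E. Kowalski, and Ph. Michel, \emph{Gaussian distribution for the divisor function and Hecke eigenvalues in arithmetic progressions}, Comment. Math. Helv. \textbf{89} (2014), 979--1014.

\bibitem{IK}
H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol. 53, American Mathematical Society, Providence, RI, 2004.

\bibitem{Lenstra}
H. W. Lenstra, Jr., \emph{Vanishing sums of roots of unity}, Proceedings, Bicentennial Congress Wiskundig Genootschap, Part II, Math. Centre Tracts, vol. 101, Amsterdam, 1979, pp. 249--268.

\bibitem{PT}
V. Pa\c{s}ol and G. C. \c{T}urca\c{s}, \emph{Central nonvanishing of Dirichlet twists and stabilization in cyclotomic towers}, preprint, arXiv:2612.41574.

\bibitem{Rohrlich}
D. E. Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. \textbf{75} (1984), 409--423.

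\bibitem{SSS}
S. Shekhar, L. N. Singh, and S. K. Singh, \emph{Power-saving bounds for analytic and Mordell--Weil ranks of elliptic curves over cyclotomic fields}, preprint, arXiv:2612.16888.

\bibitem{Shimura}
G. Shimura, \emph{On the periods of modular forms}, Math. Ann. \textbf{229} (1977), 211--221.

\bibitem{TW}
R. Taylor and A. Wiles, \emph{Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. (2) \textbf{141} (1995), 553--572.

\bibitem{Weil}
A. Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 204--207.

\bibitem{Wiles}
A. Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. (2) \textbf{141} (1995), 443--551.

\end{thebibliography}

\end{document}
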